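# Realization of the Irreducible Representations of Quadratic Algebras in 2D Superintegrable Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalnins, Miller and Post raised the question whether all irreducible representations of the quadratic algebra of a 2D second order superintegrable system are carried by solutions of its Schrödinger equation. We answer it for the 13 Stäckel classes, with no weight or unitarity hypothesis. For ten classes every infinite dimensional irreducible representation occurs. For the other three a representation occurs exactly when the first order symmetry is injective on it. On the sphere the multiplicity is, off explicit hyperplanes, a fixed multiple of the growth rate of the representation. We also characterize the finite dimensional representations that occur, and find some that do not. For the nondegenerate flat systems we assume that the oscillator term of the potential is nonzero.

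## 1. Introduction

A Hamiltonian $H=\Delta+V$ on a surface is second order superintegrable if it commutes with two further independent operators of order at most two. Up to Stäckel transform there are 13 such systems with nonconstant potential [1, 2]. They are represented by S9 and S3 on the complex sphere and by E1, E2, E3, E3′, E4, E5, E6, E8, E10, E14, E15 in the complex plane. At fixed energy $E$ the symmetries generate a quadratic algebra $\mathcal A$, which acts on the local solutions of $H\psi=E\psi$.

The representations of $\mathcal A$ are usually derived from the structure equations alone. Kalnins, Miller and Post [3] did this for the representations of S3 that have a basis of eigenvectors of the first order symmetry, and constructed one variable models for them. At the end of their Section 2 they raised the question whether the representations obtained in this way always belong to some version of the quantum system. They had neither a proof nor a counterexample.

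Models have since been given for all the classes [4, 2]. The finite dimensional irreducible representations of the Racah algebra, which is the algebra of S9, are classified in [5], and the polynomial eigenspaces of S9 are studied in [6]. Particular infinite dimensional representations of polynomial symmetry algebras are generated from known wave functions in [7]. Several quadratic algebras are generalized Weyl algebras, and the work of Block [8] and Bavula [9] shows that these have large families of irreducible representations with no weight vector at all. As far as we know, the question in [3] has remained open.

Say that an irreducible representation $M$ *occurs* if it is isomorphic to a space of germs of holomorphic solutions. Irreducibility is always meant algebraically. We prove the following.

1. For S9, S3, E1, E2, E3, E3′, E5, E6, E8 and E10, **every infinite dimensional irreducible representation occurs**. For E4, E14 and E15, a representation occurs if and only if the first order symmetry is injective on it (Theorems 1 and 3).
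2. For S3 and S9 an infinite dimensional $M$ occurs with multiplicity at least $2d(M)$ and $4d(M)$, respectively, where $d(M)$ is its growth rate. Equality holds off finitely many explicit hyperplanes of parameters (Theorem 1).
3. Every irreducible representation of S3, with or without weight vectors, has a one variable model by second order differential operators (Theorem 2).
4. The finite dimensional representations that occur are characterized for every class (Theorem 4). The question in [3] has a negative answer already for a one dimensional unitary representation of S3.

For E1, E2, E3′, E8 and E10 we assume that the coefficient of the oscillator term ($a_1$ in [2]) is nonzero. All other parameters, and the energy, are arbitrary.

The method on the sphere uses Dunkl operators [10] and the Dunkl angular momentum algebra of Feigin and Hakobyan [11]. Their connection with S9 is known [12]. The multiplicity formula is analogous to the relation between Whittaker vectors and Bernstein degree in Lie theory [13].

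## 2. The systems and their solution spaces

On the sphere $s_1^2+s_2^2+s_3^2=1$ put $J_3=s_1\partial_2-s_2\partial_1$, and cyclically, and $\Delta_S=\sum J_i^2$. In the plane, $x,y$ are Cartesian coordinates and $z,w$ are null coordinates. After translations and scalings, the equations listed in [2, 4] take the form $P\psi=0$ below. The algebra $\mathcal A$ is generated by the symmetries shown, modulo left multiples of $P$. The remaining basis symmetries are polynomials in these.

| System | $P$ | Generators of $\mathcal A$ |
|---|---|---|
| S9 | $\Delta_S+\sum\alpha_i/s_i^2-E$ | $L_i=J_i^2+\alpha_js_k^2/s_j^2+\alpha_ks_j^2/s_k^2$ |
| S3 | $\Delta_S+\alpha/s_3^2-E$ | $X=J_3$, $L_1=J_1^2+\alpha s_2^2/s_3^2$ |
| E6 | $\Delta+\alpha/y^2-E$ | $X=\partial_x$, $L=(x\partial_y-y\partial_x)^2+\alpha x^2/y^2$ |
| E1 | $\Delta-x^2-y^2+\alpha_1/x^2+\alpha_2/y^2-E$ | see Section 5.1 |
| E2 | $\Delta-4x^2-y^2+\alpha_2/y^2-E$ | see Section 5.1 |
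| E3, E3′ | $\Delta-x^2-y^2-E$ | see Section 5.1 |
| E8 | $\partial_z\partial_w-zw+\varepsilon z/w^3+\beta/w^2+\delta$ | $S=\frac12(\partial_z^2-w^2-\varepsilon/w^2)$, $L=\frac14(z\partial_z-w\partial_w)^2-\varepsilon z^2/w^2-\beta z/w$ |
| E10 | $\partial_z\partial_w-zw+cw^3+\delta$ | $S=\partial_z^2-w^2$, $L=(\partial_w+2cw\partial_z)^2-(z-cw^2+2c\partial_z^2)^2+4c^2S^2$ |
| E5 | $\Delta-x$ | $X=\partial_y$, $L=\partial_x\partial_y-y/2$ |
| E4 | $\partial_z\partial_w+w$ | $X=\partial_z$, $L=\partial_w^2+2z$ |
| E14 | $\partial_z\partial_w+\alpha/w^2+\delta$ | $X=\partial_z$, $L=(z\partial_z-w\partial_w)^2-4\alpha z/w$ |
| E15 | $\partial_z\partial_w+h(w)$ | $X=\partial_z$, $L=z\partial_z^2+\int h\,dw$ |

A Stäckel transform multiplies $P$ by a function and relabels the parameters, so it does not affect our question. We write $\alpha=\frac14-a^2$, $\alpha_i=\frac14-a_i^2$ and, on the sphere, $E=\frac14-\nu^2$.

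### 2.1. Multiplicities

Let $K$ be the field of rational functions on the surface, and $\mathcal D$ the ring of differential operators over $K$. (E15 will be reduced to an equation with rational coefficients.) For an irreducible module $M=\mathcal A/I$ put
$$\mu(M)=\dim_K\mathcal D/(\mathcal DP+\mathcal DI).$$
Homomorphisms from $M$ to the kernel of $P$ in any $\mathcal D$-module are the same as solutions of $P\psi=0$, $I\psi=0$ in that module.

We use the Riquier–Janet existence theorem [14] in the following form. Off an algebraic curve, the power series solutions of this system correspond bijectively to the values of $\mu(M)$ parametric derivatives, and they converge if only finitely many of the values are nonzero. Thus $\mu(M)$ is the multiplicity of $M$ at a generic point, and we have:

**Lemma 1.** *$M$ occurs if and only if $\mu(M)>0$. This holds as soon as $M$ embeds in the kernel of $P$ on some $\mathcal D$-module, for example a space of formal series.*

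If $\mu(M)=0$ then $1\in\mathcal DP+\mathcal DI$. In that case $M$ is not carried by smooth solutions on any real form of the system either.

### 2.2. An index formula

Let $\mathcal U$ be a filtered algebra such that $\operatorname{gr}\mathcal U$ is finite over a finitely generated, positively graded commutative algebra $R$. Filter a cyclic module $M=\mathcal Uv$ by $F_nM=(F_n\mathcal U)v$, and suppose that $\dim F_nM=O(n)$. The support of $\operatorname{gr}M$ over $R$ then consists of the origin and finitely many curves through it, which we call *rays*. The growth rate
$$d(M)=\lim_{n\to\infty} n^{-1}\dim F_nM$$
exists, and it is positive when $\dim M=\infty$. We refer to [15] for standard facts on good filtrations.

The growth condition holds for every irreducible module $\mathcal A/I$ over an infinite dimensional domain $\mathcal A$ whose associated graded algebra is finitely generated, commutative and of dimension at most 2. Indeed $I\neq0$, since the only complex division algebra of countable dimension is $\mathbb C$. A nonzero element of $I\cap F_k\mathcal A$ then gives $\dim F_nM\le\dim F_n\mathcal A-\dim F_{n-k}\mathcal A=O(n)$.

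Now let $Q\in F_r\mathcal U$ have a symbol in $R$ that vanishes identically on no ray. This symbol maps $\operatorname{gr}_nM$ bijectively onto $\operatorname{gr}_{n+r}M$ for large $n$. Hence $Q:M/F_nM\to M/F_{n+r}M$ is bijective, and $Q$ has the same kernel and cokernel as its restriction $F_nM\to F_{n+r}M$. Counting dimensions gives:

**Lemma 2.** *For such $Q$, $\ \dim M/QM-\dim\ker(Q|_M)=r\,d(M)$, and both terms are finite.*

## 3. Dunkl operators for S9, S3 and E6

Let $r_i$ be the reflection $s_i\mapsto-s_i$. Let $W$ be generated by $r_1,r_2,r_3$ for S9 and by $r_3$ for S3. In the plane put $(s_1,s_2)=(x,y)$ and let $W=\{1,r_2\}$ for E6. We also allow $W=\{1\}$ in the plane with $E\ne0$. This is the Helmholtz equation, with $\mathcal A$ generated by $e(2)$.

Put $g_i=a_i+\frac12$ if $r_i\in W$ (with $a_i=a$ for S3 and E6), and $g_i=0$ otherwise. The operators $\nabla_i=\partial_i-g_is_i^{-1}r_i$ commute with one another and satisfy
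$$[\nabla_i,s_i]=1+2g_ir_i,\qquad \nabla_i^2=\partial_i^2-g_i(g_i-r_i)/s_i^2 .$$
Put $\mathcal J_3=s_1\nabla_2-s_2\nabla_1$, and cyclically. These operators act on the sphere. They commute with $\mathcal H=\Delta_S-\sum g_i(g_i-r_i)/s_i^2$, which equals $H$ on $W$-invariant functions. Each $\mathcal J_i$ commutes with $r_i$ and anticommutes with the other two reflections. With $G=\sum g_ir_i$, direct expansion gives (compare [11])
$$[\mathcal J_1,\mathcal J_2]=-(1+2g_3r_3)\mathcal J_3\ \text{ and cyclically},\qquad \sum\mathcal J_i^2=\mathcal H+G(G+1).\tag{1}$$
In the plane we use $\nabla_1,\nabla_2,\mathcal J_3$ instead, with
$$[\nabla_1,\mathcal J_3]=\nabla_2,\qquad[\nabla_2,\mathcal J_3]=-(1+2g_2r_2)\nabla_1,\qquad\nabla_1^2+\nabla_2^2=\mathcal H .$$

Let $\mathcal U$ be the abstract algebra generated by $W$ and these three elements, subject to these relations with $\mathcal H=E$. Give the three elements degree 1 and $W$ degree 0. Then $\operatorname{gr}\mathcal U$ is a quotient of $R\rtimes W$, where
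$$R=\mathbb C[j_1,j_2,j_3]/(j_1^2+j_2^2+j_3^2)\quad\text{or}\quad R=\mathbb C[p_1,p_2,j_3]/(p_1^2+p_2^2).$$

Let $\mathbf e$ be the averaging idempotent of $W$. The algebra $\mathbf e\mathcal U\mathbf e$ acts on invariant solutions by differential operators. Restricting principal symbols to null covectors gives maps
$$R^W\twoheadrightarrow\operatorname{gr}(\mathbf e\mathcal U\mathbf e)\to\{\text{functions of null covectors}\}.$$
The composite is injective, because $R$ is reduced and the null covectors map onto a dense subset of $\operatorname{Spec}R$. Hence $\mathbf e\mathcal U\mathbf e$ embeds in the operators modulo $P$, and its associated graded algebra is $R^W$.

It contains the generators in the table, since the second order ones equal $\mathcal J_i^2\mathbf e$ up to additive constants. Moreover $R^W$ is generated by $j_1^2,j_2^2,j_1j_2j_3$ for S9, by $j_3,j_1^2,j_1j_2$ for S3, and by $p_1,j_3^2,j_3p_2$ for E6. Up to scalars these are the symbols of two generators and of their commutator. Therefore
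$$\mathcal A=\mathbf e\mathcal U\mathbf e,\qquad\operatorname{gr}\mathcal A=R^W,$$
where $\mathcal A$ is filtered by order. In these three cases $R^W$ is a domain, and so is $\mathcal A$. In the Helmholtz case $\mathcal A$ is the ring of differential operators on $\mathbb C^*$, again a domain.

### 3.1. The Taylor coefficients of a solution

Fix a point $\xi$ with no zero coordinate, and put
$$Q=\xi_1\mathcal J_1+\xi_2\mathcal J_2+\xi_3\mathcal J_3\quad\text{(sphere)},\qquad Q=\mathcal J_3-\xi_1\nabla_2+\xi_2\nabla_1\quad\text{(plane)}.$$
By the definition of the $\mathcal J_i$, we have $(Q\psi)(\xi)=0$ for every $\psi$.

Let $B$ be the space of finite linear combinations of derivatives at the points of $W\xi$, modulo those of the form $\ell\circ(\mathcal H-E)$. It is a right $\mathcal U$-module, filtered by order. Its graded pieces have dimensions $|W|,2|W|,2|W|,\dots$.

Evaluation at $\xi$ defines a map $\mathcal U/Q\mathcal U\to B$. It is surjective on each graded piece, since the three vector fields span the tangent planes and $W$ permutes the points. The quotient of $R$ by the symbol of $Q$ has graded dimensions $1,2,2,\dots$, so the graded pieces of $\mathcal U/Q\mathcal U$ are no larger than those of $B$. Thus
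$$B\cong\mathcal U/Q\mathcal U .$$

The dual of $B\mathbf e$ is the space of power series solutions of $P\psi=0$ at $\xi$. For irreducible $M$ put $\tilde M=\mathcal U\mathbf e\otimes_{\mathcal A}M$. The homomorphisms from $M$ to $(B\mathbf e)^*$ form the dual of $B\mathbf e\otimes_{\mathcal A}M=\tilde M/Q\tilde M$. Hence, for generic $\xi$,
$$\mu(M)=\dim\tilde M/Q\tilde M .\tag{2}$$

### 3.2. The multiplicity formula

Let $\dim M=\infty$. Since $R$ is finite over $R^W$, the module $\tilde M$ has linear growth. As $\xi$ varies, the symbols of $Q$ span the linear forms in $R$. So Lemma 2 applies for generic $\xi$, and
$$\mu(M)=d(\tilde M)+\dim\ker(Q|_{\tilde M}).\tag{3}$$

For S9 the element $r_1r_2r_3$ is central in $\mathcal U$ and acts trivially on $\tilde M$. Let $\bar W$ be the quotient by this element, and let $\bar W=W$ in the other cases. Then $\bar W$ acts freely on $\operatorname{Spec}R\setminus\{0\}$.

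Choose a homogeneous $f\in R^W$ of degree $k>0$ that vanishes identically on no ray. The quotient of $\operatorname{gr}\tilde M$ by $f-1$ is isomorphic to the sum of any $k$ consecutive graded pieces of high degree. Its dimension is therefore $k\,d(\tilde M)$, and its invariants have dimension $k\,d(M)$. It is supported on finitely many points that $\bar W$ permutes freely, so it is a multiple of the regular representation. Hence $d(\tilde M)=|\bar W|\,d(M)$.

It remains to study the kernel in (3). Let $Qv=0$ and $V=\mathcal Uv$. This module is both a quotient of $\mathcal U/\mathcal UQ$ and a submodule of $\tilde M$. The supports over $R^W$ of their graded modules meet only at the origin, and supports do not depend on the good filtration. So $\dim V<\infty$. Since $\mathbf eV$ is a submodule of $M$, we get $\mathbf eV=0$.

For S3 this means that $r_3=-1$ on $V$, so $\mathcal J_1=\mathcal J_2=0$ there. Then $Qv=0$ gives $\mathcal J_3v=0$, and (1) gives $(a^2-\nu^2)v=0$. For E6 the same argument gives $Ev=0$.

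For S9 we have $V=V_1\oplus V_2\oplus V_3$, where $r_i=1$ and the other two reflections equal $-1$ on $V_i$. The operator $\mathcal J_i$ kills $V_i$ and maps the other two summands into each other. For cyclic $(i,j,k)$, the relations (1) become
$$\mathcal J_i\mathcal J_j=2a_k\mathcal J_k\ \text{ on }V_i,\qquad \mathcal J_j\mathcal J_i=-2a_k\mathcal J_k\ \text{ on }V_j,\qquad \mathcal J_j^2+\mathcal J_k^2=c_i\ \text{ on }V_i,$$
where $c_i=(a_i-a_j-a_k)^2-\nu^2$. Write $v=v_1+v_2+v_3$. The equation $Qv=0$ says that
$$y_i:=\xi_k\mathcal J_kv_j=-\xi_j\mathcal J_jv_k .$$
Applying $\mathcal J_3$ to the equation for $y_2$ and $\mathcal J_2$ to the equation for $y_3$, we find
$$c_1v_1=\frac{2(a_2+a_3)\xi_1}{\xi_2\xi_3}\,y_1 .$$
Also $\mathcal J_2y_1=-2a_1\xi_3y_3/\xi_1$. Applying $\xi_2\mathcal J_2$ to the last display therefore gives $c_1y_3=-4a_1(a_2+a_3)y_3$, that is,
$$\big((a_1+a_2+a_3)^2-\nu^2\big)y_3=0 .$$
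The cyclic permutations of these identities also hold. So if $\nu\neq\pm a_1\pm a_2\pm a_3$ for every choice of signs, then all $y_i$ vanish and $v=0$. We have proved:

**Theorem 1.** *Let $M$ be an infinite dimensional irreducible representation. For all values of the parameters,*
$$\mu(M)\ge4d(M)>0\ \text{ for S9},\qquad\mu(M)\ge2d(M)>0\ \text{ for S3 and E6}.$$
*Equality holds if $\nu\ne\pm a_1\pm a_2\pm a_3$ for all signs (S9), if $\nu\neq\pm a$ (S3), and if $E\ne0$ (E6). For the Helmholtz equation, $\mu(M)=d(M)>0$.*

Section 6.1 shows that equality can fail for S3 when $\nu=a$.

## 4. Differential operator models

### 4.1. Algebras with raising and lowering operators

For a nonconstant polynomial $p$, consider the generalized Weyl algebra [9] with relations
$$[N,A_\pm]=\pm A_\pm,\qquad A_+A_-=p(N),\qquad A_-A_+=p(N+1).\tag{4}$$
Each factorization $p=uv$ gives a faithful model of the kind used in [3]:
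$$\pi_{u,v}:\qquad N=t\partial_t,\qquad A_+=u(t\partial_t)\,t,\qquad A_-=t^{-1}v(t\partial_t).$$
In particular the algebra is a domain. For $\tau\ne0$ put
$$Z=\tau^{-1}A_+-u(N+1),\qquad Z'=\tau A_--v(N),\qquad Q=Z+Z'.$$
Suppose that a linear functional $\ell\neq0$ on an irreducible module $M$ satisfies $\ell Z=\ell Z'=0$. These are the relations satisfied by evaluation at $t=\tau$ in the model. The formula $((t\partial_t)^jf_m)(\tau)=\ell(N^jm)$ then defines an embedding $m\mapsto f_m$ of $M$ in $\mathbb C[[t-\tau]]$ with the action $\pi_{u,v}$.

Let $\dim M=\infty$. Give $N$ degree 1 and $A_\pm$ degree $r=\max(\deg u,\deg v)$. Let $u_r,v_r$ be the coefficients of degree $r$ in $u,v$. The associated graded algebra is commutative and satisfies $A_+A_-=u_rv_rN^{2r}$. The symbol of $Q$ is
$$\tau^{-1}A_++\tau A_--(u_r+v_r)N^r .$$
At no nonzero point does this vanish for all $\tau$. Otherwise we would have $A_\pm=0$ and $N\neq0$, hence $u_rv_r=u_r+v_r=0$, contradicting the choice of $r$. By Lemma 2, for all but finitely many $\tau$ there is a functional $\ell\neq0$ with $\ell Q=0$.

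Put $\ell'=\ell Z=-\ell Z'$. If $\ell'=0$, then $M$ embeds in $\pi_{u,v}$. Otherwise we use the identities
$$\tau ZA_-=-Z'u(N),\qquad\tau^{-1}Z'A_+=-Zv(N+1),$$
which follow from (4). They give $\tau\ell'A_-=\ell'u(N)$ and $\tau^{-1}\ell'A_+=\ell'v(N+1)$. So $M$ embeds in $\pi_{v,u}$.

The series can be replaced by holomorphic germs. Indeed, the annihilator of a generator of $M$ generates a proper left ideal of $\mathbb C(t)[\partial_t]$. This ideal is principal, so it has a nonzero holomorphic solution.

For S3 take $N=-iX/2$ and $A_\pm=(\mathcal J_1\pm i\mathcal J_2)^2\mathbf e$. By (1), $(\mathcal J_1+i\mathcal J_2)(\mathcal J_1-i\mathcal J_2)=(2N-G-\frac12)^2-\nu^2$. Using this twice gives (4) with
$$p(N)=\prod_{\pm,\pm}(2N-1\pm a\pm\nu),$$
in agreement with [3]. The second order symmetries are linear combinations of $A_\pm$, $X^2$ and 1.

In a finite dimensional irreducible module of (4), $N$ has simple eigenvalues $n_-,n_-+1,\dots,n_+$, where $p(n_-)=p(n_++1)=0$. The module is determined by $n_+$. It embeds in $\pi_{u,v}$, as the span of $t^{n_-},\dots,t^{n_+}$, exactly when
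$$u(n_++1)=v(n_-)=0.\tag{5}$$
For S3 we can always arrange (5) with $u,v$ quadratic. In summary:

**Theorem 2.** *For each factorization $p=uv$, every infinite dimensional irreducible representation of (4) embeds in $\pi_{u,v}$ or in $\pi_{v,u}$. Every irreducible representation of S3 has a model by differential operators of order at most two on holomorphic germs in one variable.*

### 4.2. The algebra of E8

Put $q=S^2-\varepsilon$, $\eta=\delta S-\beta$, $Y=\frac12[S,L]-S$ and $c_\sigma=\frac12(1+\sigma\delta)$, where $\sigma=\pm$. In Section 5.2 we obtain from the Schrödinger equation the two models
$$\pi_\sigma:\qquad S=\partial_t,\qquad Y=tq+\sigma\eta/2,\qquad L=t^2q+t(2S+\sigma\eta)+c_\sigma^2 .\tag{6}$$

Give $S$ degree 1 and $Y,L$ degree 2. The structure equations of E8 [2, 4] show that $\operatorname{gr}\mathcal A$ is a quotient of $\mathbb C[S,Y,L]/(Y^2-S^2L)$. So the monomials $L^jY^kS^i$ with $k\le1$ span $\mathcal A$. Their images under $\pi_+$ are independent, as their leading terms in $t$ show. Thus $\pi_+$ is faithful, $\mathcal A$ is a domain, and we may compute in $\pi_+$.

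Evaluation at $\tau$ in $\pi_+$ kills
$$Z=Y-\tau q-\eta/2,\qquad Q=L-\tau^2q-\tau(2S+\eta)-c_+^2 .$$
Evaluation at $-\tau$ in $\pi_-$ kills
$$Z'=Y+\tau q+\eta/2,\qquad Q'=L-\tau^2q+\tau(2S-\eta)-c_-^2 .$$
Modulo the right ideal generated by either pair, $\mathcal A$ is spanned by the powers of $S$. So, as before, a nonzero functional on $M$ that kills either pair embeds $M$ in the corresponding model.

Computing in $\pi_+$ with $[q,t]=2S$ and $[\eta,t]=\delta$, we get
$$Z=(t-\tau)q,\qquad Z'=(t+\tau)q+\eta,\qquad Q=(t-\tau)(Z'+2S),\qquad Q'=Z'(t-\tau).$$
Hence
$$ZZ'=Qq,\qquad ZQ'=Q(Z+2S).\tag{7}$$

The symbols $L-\tau^2S^2$ of $Q$ have no common zero except the origin. If $\dim M=\infty$, Lemma 2 therefore gives $\ell\ne0$ with $\ell Q=0$, for generic $\tau$. Either $\ell Z=0$, or by (7) the nonzero functional $\ell Z$ kills $Z'$ and $Q'$. Thus *every infinite dimensional irreducible representation of E8 embeds in $\pi_+$ or in $\pi_-$.*

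## 5. One variable model → Schrödinger equation

We now construct intertwining maps from the models to formal solutions. Let $(\rho,t)$ be coordinates in which $K$ embeds in the field $\mathbb F=\mathbb C((t-\tau))((\rho^{-1}))$, and let $\Phi\in\mathbb F$. Suppose that
$$e^{-\Phi}Pe^{\Phi}=C\rho^k(\rho\partial_\rho-\lambda+P'),\qquad C\ne0,\tag{8}$$
where $P'$ lowers the degree in $\rho$. Suppose also that the conjugated generators of $\mathcal A$ do not raise this degree.

For each $f\in\mathbb C((t-\tau))$ there is a unique solution
$$\psi_f=e^\Phi\rho^\lambda\big(f+f_1\rho^{-1}+f_2\rho^{-2}+\cdots\big),$$
because (8) expresses $jf_j$ in terms of the earlier coefficients. By uniqueness, $f\mapsto\psi_f$ intertwines the degree zero parts of the generators with their action on solutions. Since $e^\Phi\rho^\lambda\mathbb F$ is a $\mathcal D$-module, Lemma 1 shows that *every irreducible representation contained in the degree zero model occurs.*

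### 5.1. The oscillators E1, E2, E3, E3′

Here $P=H_1+H_2-E$, where $H_j=\partial_j^2-\omega_j^2x_j^2+\alpha_j/x_j^2$, $(x_1,x_2)=(x,y)$ and $\omega_2=1$. Put
$$b_j^\pm=(\partial_j\pm\omega_jx_j)^{k_j}+\alpha_j/x_j^2 .$$
The triple $(\omega_1,k_1,k_2)$ is $(1,2,2)$ for E1, $(2,1,2)$ for E2, and $(1,1,1)$ for E3 and E3′. We have $\alpha_j=0$ whenever $k_j=1$. Then $[H_j,b_j^\pm]=\pm2k_2b_j^\pm$, and $\mathcal A$ is generated by the familiar operators (see [4])
$$N=H_1/(2k_2),\qquad A_+=b_1^+b_2^-,\qquad A_-=b_1^-b_2^+ .$$
They satisfy (4) with $p=uv$, where $v(N)=b_1^+b_1^-$ and $u(N)=b_2^-b_2^+$ modulo $P$.

Take $\Phi=\sigma(\omega_1x^2+y^2)/2$ with $\sigma=\pm$, and $\rho=y$. Give $x$ degree $\omega_1$. The conjugate of $P$ is
$$\sigma(2\omega_1x\partial_x+2y\partial_y+\omega_1+1)-E+\text{terms of negative degree},$$
which has the form (8). The leading part of the conjugate of $b_j^\sigma$ is the monomial $(2\sigma\omega_jx_j)^{k_j}$. The conjugate of $b_j^{-\sigma}$ is homogeneous of the opposite degree.

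For $\sigma=+$, let $t$ be the leading monomial of $b_1^+$ divided by that of $b_2^+$. In degree zero we get $A_+=u(N)t$, $A_-=t^{-1}v(N)$ and $N=t\partial_t+\text{const}$. After conjugation by a power of $t$, this is $\pi_{u,v}$.

For $\sigma=-$, let $t$ be the leading monomial of $b_2^-$ divided by that of $b_1^-$. In the same way we get $\pi_{v,u}$. By Theorem 2, all infinite dimensional irreducible representations occur.

### 5.2. E8 and E10

For E8 take $\Phi=\sigma zw$, $\rho=w$ and $t=\sigma z/w$. The conjugate of $P$ is $\sigma(z\partial_z+w\partial_w+1)+\delta$ plus terms of degree $-2$. So (8) holds with $\lambda=-1-\sigma\delta$. In degree zero,
$$S=\partial_t,\qquad L=(t\partial_t+c_\sigma)^2-\varepsilon t^2-\sigma\beta t .$$
This is the model (6). By Section 4.2, all infinite dimensional irreducible representations occur.

For E10 put $\Gamma=c(w^2\partial_z-\frac23\partial_z^3)$. The automorphism $\Theta(D)=e^{-\Gamma}De^{\Gamma}$ of the Weyl algebra fixes $w$ and $\partial_z$, and
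$$\Theta(\partial_w)=\partial_w+2cw\partial_z,\qquad\Theta(z)=z-cw^2+2c\partial_z^2 .$$
It sends $\partial_z\partial_w-zw+\delta$, which is E3 in null coordinates, to the operator $P$ of E10. It sends the generators $\partial_z^2-w^2$ and $\partial_w^2-z^2$ of E3 to $S$ and $L-4c^2S^2$.

The formal solutions of E3 found above have the form $e^{\sigma zw}\varphi$, where $\varphi$ is a series of homogeneous terms of decreasing degree. On these, $e^{-\Gamma}$ is well defined and injective:
$$e^{-\Gamma}(e^{\sigma zw}\varphi)=e^{\sigma zw-c\sigma w^3/3}\;e^{cw^2\partial_z}\;e^{2c\sigma w\partial_z^2+\frac23c\partial_z^3}\,\varphi .$$
The last exponent lowers the degree, and the middle factor is the substitution $z\mapsto z+cw^2$. The result lies in a $\mathcal D$-module of series in the coordinates $(z+cw^2,w)$, and the map intertwines $D$ with $\Theta(D)$. So every representation realized for E3 in Section 5.1 also occurs for E10.

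### 5.3. E5

Here $\mathcal A$ is the Weyl algebra, with $[L,X]=\frac12$. If $X$ has an eigenvector in $M$, then $M\cong\mathcal A/\mathcal A(X-k)$. This module is generated by the solution $e^{ky}\operatorname{Ai}(x-k^2)$.

Otherwise put $x=\rho^2$, $y=\rho t$ and $\Phi=\frac23x^{3/2}+\frac14y^2x^{-1/2}$. Then
$$e^{-\Phi}Pe^\Phi=\rho^{-1}(\rho\partial_\rho+1+P'),$$
and in degree zero $X=t/2$, $L=\partial_t$. The module $M$ is torsion free over $\mathbb C[t]$, so $\mathbb C(t)\otimes M$ is a nonzero differential module of finite rank. A power series solution at an ordinary point embeds $M$ in this model. Hence every irreducible representation occurs.

### 5.4. E4, E14 and E15

In these cases $P=\partial_z\partial_w+h(w)$ with $h\not\equiv0$. If $P\psi=0$ and $X\psi=0$, then $h\psi=0$. So $X$ must be injective on any representation that occurs.

For the converse, choose $\zeta(w)$ with $\zeta'=-h$. The equation becomes the Helmholtz equation $\partial_z\partial_\zeta\psi=\psi$. Its algebra $\mathcal E$ is generated by $X$, $X^{-1}=\partial_\zeta$ and $J=z\partial_z-\zeta\partial_\zeta$. Modulo $P$ we have:

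- for E15, with $\zeta=-\int h\,dw$: $\ L=JX$;
- for E4, with $\zeta=-w^2/2$: $\ L=(2J-1)X^{-1}$;
- for E14, with $\zeta=\alpha/w-\delta w$: $\ L=J^2+4\alpha\delta X^{-2}$ and $[X,L]=(2J+1)X$.

Since $\operatorname{ad}X$ is locally nilpotent, we may localize at $X$, and in each case $\mathcal A[X^{-1}]=\mathcal E$. If $X$ is injective on $M$, then $M$ embeds in the irreducible $\mathcal E$-module $M[X^{-1}]$. This module is infinite dimensional because $XJX^{-1}=J+1$, so it occurs by Theorem 1. We have proved:

**Theorem 3.** *For E1, E2, E3, E3′, E5, E8 and E10, every infinite dimensional irreducible representation occurs. For E4, E14 and E15, an irreducible representation occurs if and only if $X$ is injective on it.*

The last condition does exclude infinite dimensional representations. For E4 the algebra is the Weyl algebra, and its irreducible module $\mathcal A/\mathcal AX$ does not occur.

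## 6. Finite dimensional representations

### 6.1. S3

Let $V$ be finite dimensional and irreducible. Its weights, the eigenvalues of $-iX$, are $m_-,m_-+2,\dots,m_+$. Both $m_++1$ and $m_--1$ belong to $\{\pm a\pm\nu\}$. The representations studied in [3] have $m_++m_-=0$, but there are others when $a$ or $\nu$ is a nonzero integer.

In this subsection put $w=s_1+is_2$, $\bar w=s_1-is_2$ and $s=s_3$. For $\psi=w^m\varphi(s)$ we have $A_+\psi=-w^{m+2}(\varphi''+\alpha\varphi/s^2)$. The Schrödinger equation reads
$$(1-s^2)(\varphi''+\alpha\varphi/s^2)=2(m+1)s\varphi'+\big(m(m+1)+a^2-\nu^2\big)\varphi .$$
There are two cases.

- If $m\ne-1$, the solutions killed by $A_+$ are the multiples of $w^ms^\gamma$, where $\gamma=\frac12\pm a$ and $\nu^2=(m+1\pm a)^2$.
- If $m=-1$ and $\nu^2=a^2$, then $A_+$ kills every solution of weight $m$.

The same statements hold for $A_-$, with $w,m$ replaced by $\bar w,-m$. In the coordinates $w,\bar w$, where $s^2=1-w\bar w$, we also have
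$$s^{-\gamma}A_+s^\gamma=2(1+2\gamma)w\partial_{\bar w}-4(1-w\bar w)\partial_{\bar w}^2,\tag{9}$$
and symmetrically for $A_-$.

Suppose that $V$ occurs, with $m_+\neq-1$ and $m_-\ne1$. Its extreme vectors are then $w^{m_+}s^\gamma$ and $\bar w^{-m_-}s^{\gamma'}$. By (9), the second lies in $w^{m_+}s^\gamma\,\mathbb C[w^{\pm1},\bar w]$. So $-m_-$ and $(\gamma'-\gamma)/2$ are nonnegative integers. By symmetry, so are $m_+$ and $(\gamma-\gamma')/2$. Hence $\gamma=\gamma'$. The operators (9) do not raise the degree of a polynomial, so $m_+=-m_-$.

Conversely, let $m_+=-m_-$. For a suitable $\gamma$, the solution $w^{m_+}s^\gamma$ generates a highest weight module. By (9) its weights are at least $-m_+$, so this module is $V$.

If $m_-=1$, then $\nu^2=a^2$ and $A_-$ kills all solutions of weight 1. So $w^{m_+}s^\gamma$ again generates $V$. The case $m_+=-1$ is symmetric. Thus $V$ occurs exactly when
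$$m_++m_-=0,\qquad\text{or}\quad m_+=-1,\qquad\text{or}\quad m_-=1.\tag{10}$$

**A counterexample.** Take $\alpha=-\frac34$ and any $E=\frac14-\nu^2$. With $L_2=\frac12[L_1,X]$, the numbers
$$X=i\nu,\qquad L_1=\tfrac12,\qquad L_2=0$$
satisfy the structure equations and the Casimir relation of [3]. For real $\nu$ this representation is unitary. By (10) it occurs only if $\nu\in\{0,\pm1\}$.

**Failure of equality in Theorem 1.** If $\nu=a\notin\mathbb Z$, the Verma module $M$ of highest weight $-1$ is irreducible and has $d(M)=\frac12$. All solutions of weight $-1$ are highest weight vectors, so $\mu(M)=2>2d(M)$.

### 6.2. S9

Put $u_i=s_i^2$. Let $\Omega$ be the plane $u_1+u_2+u_3=1$ with the three lines $u_i=0$ removed. Let $V$ be a finite dimensional irreducible representation that occurs.

Each $L_i$ satisfies a polynomial equation on $V$, and the symbols of the $L_i$ have no common zero outside the zero section. Hence the homomorphisms from $V$ to the solutions form a local system on $\Omega$ [15]. The fundamental group of $\Omega$ is abelian, because the three lines and the line at infinity are in general position [16]. A joint eigenvector of the monodromy therefore realizes $V$ by functions
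$$\psi=s_1^{\gamma_1}s_2^{\gamma_2}s_3^{\gamma_3}f,\qquad f\text{ holomorphic on }\Omega .$$

On the lines $u_3=\text{const}$, the operator $L_3$ is a fixed hypergeometric operator in $u_1/(u_1+u_2)$. So $\psi$ satisfies a fixed Fuchsian equation on these lines. It follows that $f$ has at most poles along $u_1=0$ and $u_2=0$, and has polynomial growth of bounded order on these lines. The same holds with the indices permuted.

Shift the $\gamma_i$ by even integers so that all the $f$ are entire and, for each $i$, not all of them vanish on $u_i=0$. The growth bounds in two independent directions show that each $f$ is a polynomial. The indicial equation at $u_i=0$ gives $\gamma_i=\frac12\pm a_i$.

Hence $V$ occurs exactly when it is a subrepresentation of one of the eight spaces of solutions
$$s_1^{1/2\pm a_1}s_2^{1/2\pm a_2}s_3^{1/2\pm a_3}\times(\text{polynomial in the }s_i^2).\tag{11}$$
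These are the polynomial eigenspaces considered in [6]. The top degree terms show that a solution of degree $n$ requires $\nu^2=(2n+2\pm a_1\pm a_2\pm a_3)^2$.

### 6.3. The flat systems

Consider the oscillators, and let $V$ be a finite dimensional irreducible representation that occurs. Let $n$ be an eigenvalue of $N$ on $V$. The system $P\psi=0$, $N\psi=n\psi$ has rank 4, with the four separated formal solutions
$$e^{(\sigma_1\omega_1x^2+\sigma_2y^2)/2}x^{\lambda_1}y^{\lambda_2}(1+\cdots),\qquad\sigma_1,\sigma_2=\pm .$$
Over $\mathbb C((x^{-1}))((y^{-1}))$ it is a direct sum of four nonisomorphic modules of rank one. Every nonzero quotient of it therefore admits one of these four solutions. So one of them generates $V$.

If $\sigma_1\ne\sigma_2$, one of $A_\pm$ multiplies leading terms by a nonzero monomial. This is impossible, since $A_\pm$ are nilpotent on $V$. If $\sigma_1=\sigma_2$, the solution is one of those in Section 5.1. Thus $V$ occurs exactly when it embeds in $\pi_{u,v}$ or $\pi_{v,u}$, and this is decided by (5). For E3 and E3′ the factors $u,v$ are linear, so the condition always holds. Section 5.2 transfers this conclusion to E10.

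For E8 the system $P\psi=0$, $S\psi=k\psi$ has rank 2. Its formal solutions are the two $\psi_f$ with $f=e^{kt}$. The same argument shows that $V$ occurs exactly when it embeds in $\pi_+$ or $\pi_-$.

For E6 the commutator $[X,[X,L]]=2(E-X^2)$ commutes with $X$, so it is nilpotent on $V$. If $V$ occurs, it therefore contains a function $e^{kx}\varphi(y)$ with $k^2=E$ and $\varphi''+\alpha\varphi/y^2=0$. The part of $e^{-kx}Le^{kx}$ of highest homogeneous degree is $k^2y^2$. So finite dimensionality forces $k=0$. Then $L\varphi=-y\varphi'$, and $V$ is spanned by one of the functions $y^{1/2\pm a}$. Conversely, each of these spans a representation when $E=0$.

E5 has no finite dimensional representations. For E4, E14 and E15 none occurs, since an injective $X$ would make it an $\mathcal E$-module. Combining these results with Theorems 1 and 3, we obtain:

**Theorem 4.** *For the systems of Section 2, the irreducible representations that occur are exactly the following.*

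| System | Infinite dimensional | Finite dimensional |
|---|---|---|
| S9 | all | those contained in a space (11) |
| S3 | all | those satisfying (10) |
| E1, E2 | all | those satisfying (5) for $(u,v)$ or for $(v,u)$ |
| E3, E3′, E10 | all | all |
| E8 | all | those contained in a model (6) |
| E6 | all | those spanned by one of $y^{1/2\pm a}$, when $E=0$ |
| E5 | all | none exist |
| E4, E14, E15 | those on which $X$ is injective | none |

## 7. Conclusions and prospects

The expectation expressed in [3] is correct for the infinite dimensional representations of ten classes, including the representations that have no weight vectors. It fails in two ways. When the potential depends on a single null coordinate, the first order symmetry is injective on solutions, but it need not be injective on an abstract representation. At special coupling constants there are also finite dimensional representations, present at every energy, that in general carry no solutions. So the existence of a finite dimensional unitary representation does not by itself produce an energy level.

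We have not treated the specializations of E1, E2, E3′, E8 and E10 in which the oscillator term vanishes, where the structure of the algebra changes. For the flat systems other than E6 we have decided occurrence but have not computed multiplicities. Since Dunkl angular momenta exist for every finite reflection group, formula (2) should extend to the angular Calogero–Moser systems on the 2-sphere. In higher dimensions the single relation $Q$ must be replaced by several, and the question remains open there.

## References

1. Kress J.M., Equivalence of superintegrable systems in two dimensions, *Phys. Atomic Nuclei* **70** (2007), 560–566.
2. Kalnins E.G., Miller W. Jr., Post S., Contractions of 2D 2nd order quantum superintegrable systems and the Askey scheme for hypergeometric orthogonal polynomials, *SIGMA* **9** (2013), 057, arXiv:1212.4766.
3. Kalnins E.G., Miller W. Jr., Post S., Models for quadratic algebras associated with second order superintegrable systems in 2D, *SIGMA* **4** (2008), 008, arXiv:0801.2848.
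4. Post S., Models of quadratic algebras generated by superintegrable systems in 2D, *SIGMA* **7** (2011), 036, arXiv:1104.0734.
5. Huang H.-W., Bockting-Conrad S., Finite-dimensional irreducible modules of the Racah algebra at characteristic zero, arXiv:1910.11446.
6. Iliev P., Symmetry algebra for the generic superintegrable system on the sphere, *J. High Energy Phys.* (2018), no. 2, 044, arXiv:1712.06422.
7. Marquette I., Zhang J., Zhang Y.-Z., Infinite dimensional representations of cubic and quintic algebras and special functions, arXiv:2302.11945.
8. Block R.E., The irreducible representations of the Lie algebra $\mathfrak{sl}(2)$ and of the Weyl algebra, *Adv. Math.* **39** (1981), 69–110.
9. Bavula V.V., Generalized Weyl algebras and their representations, *St. Petersburg Math. J.* **4** (1993), 71–92.
10. Dunkl C.F., Differential-difference operators associated to reflection groups, *Trans. Amer. Math. Soc.* **311** (1989), 167–183.
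11. Feigin M., Hakobyan T., On Dunkl angular momenta algebra, *J. High Energy Phys.* (2015), no. 11, 107, arXiv:1409.2480.
12. Genest V.X., Vinet L., Zhedanov A., The Bannai–Ito algebra and a superintegrable system with reflections on the two-sphere, *J. Phys. A* **47** (2014), 205202.
13. Kostant B., On Whittaker vectors and representation theory, *Invent. Math.* **48** (1978), 101–184; Vogan D.A., Gelfand–Kirillov dimension for Harish-Chandra modules, *ibid.*, 75–98.
14. Riquier C., *Les systèmes d'équations aux dérivées partielles*, Gauthier-Villars, Paris, 1910; Janet M., *Leçons sur les systèmes d'équations aux dérivées partielles*, Gauthier-Villars, Paris, 1929.
15. Hotta R., Takeuchi K., Tanisaki T., *D-modules, perverse sheaves, and representation theory*, Birkhäuser, Boston, 2008.
16. Zariski O., On the problem of existence of algebraic functions of two variables possessing a given branch curve, *Amer. J. Math.* **51** (1929), 305–328.
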